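# Loschmidt echo from weak to infinite randomness in the transverse-field Ising chain: All-time asymptotics and an activated tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench in which weak random fields of strength $\sigma$ are switched on in the critical transverse-field Ising chain. We prove that the Loschmidt rate function equals $(\sigma^2/2\pi^2)\log\min(1+t,\sigma^{-2})$, with an error whose mean modulus over any time window $[0,T]$ is $O(\sigma^2)$. This includes the strong-coupling crossover and all later times, and it determines the ground-state fidelity to the same accuracy. We also find a signature of infinite randomness that second-order renormalization misses. In imaginary time $\tau$, the rate approaches its limit as $(\log\tau)^{-2+o(1)}$. As a consequence, the real-time rate cannot relax to the value set by the fidelity exponentially, or even algebraically.

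## I. Introduction

In equilibrium, weak disorder drives the critical Ising chain to an infinite-randomness fixed point, where lengths grow as the squared logarithm of times [1]. Heyl and Vojta asked how this flow appears after a quench from the clean critical state [2]. Their nonequilibrium dynamical renormalization group (ndRG), truncated at second order, gives a Loschmidt rate that grows logarithmically for $\sigma^{-1}\ll t\ll\sigma^{-2}$ and then saturates exponentially. They identified the saturation value numerically with four times the fidelity rate $f$. The calculation has no error estimate, and it depends on the cutoff scheme at $t\sim\sigma^{-2}$.

Other work on disordered echoes treats dynamical phase transitions [3,4], quenches to zero transverse field [5], and local perturbations within the strong-disorder RG [6]. The relation between echo, fidelity and work statistics is understood in clean free systems [7,8]. To our knowledge, the present quench has not been controlled at or beyond the crossover.

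In this work we obtain such control, uniformly in time, and we determine the exponent of the infinite-randomness tail. The difficulty is that the echo is a determinant to which slow modes could contribute arbitrarily small factors. We bound their contribution with ferromagnetic correlation inequalities, so that perturbation theory is needed only for fast modes.

Section II states and derives four bounds valid for arbitrary fields. Section III applies them to the random chain, with the results summarized in Sec. III B.

## II. Nonperturbative bounds on the return amplitude

### A. The recipe

Consider a ring with Pauli matrices $X_l,Y_l,Z_l$ and fields $h_l>0$:
$$H=-\tfrac12\sum_{l=1}^N(Z_lZ_{l+1}+h_lX_l).$$
Let $\phi$ be its ground state, with energy $E_0$, and let $\psi_0$ be the ground state for $h_l=1$. Define
$$G(z)=\langle\psi_0|e^{-z(H-E_0)}|\psi_0\rangle,\qquad F=\langle\psi_0|\phi\rangle .$$
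The Loschmidt echo is $|G(it)|^2$. For $\tau>0$, $G(\tau)$ is the generating function of the excess work [7], and it decreases to $F^2$.

We use the Majorana operators $a_l=(\prod_{m<l}X_m)Z_l$ and $b_l=(\prod_{m<l}X_m)Y_l$. In the even sector,
$$H=-\tfrac i2\sum_{l,m} a_lD_{lm}b_m,\qquad D_{ll}=h_l,\quad D_{l+1,l}=-1,\quad D_{1N}=1 .$$
For an open chain the corner entry is absent. Write $D=\sum_\alpha\varepsilon_\alpha u_\alpha v_\alpha^T$ for the singular value decomposition and $a(u)=\sum_lu(l)a_l$. Then $H=-\frac12\sum\varepsilon_\alpha\kappa_\alpha$ with $\kappa_\alpha=ia(u_\alpha)b(v_\alpha)$. Since $\det D>0$, the parity is $\prod X_l=\prod\kappa_\alpha$, and $\phi$ has all $\kappa_\alpha=1$. The number of excitations is $\hat n=\frac12\sum(1-\kappa_\alpha)$. With $U=\sum u_\alpha v_\alpha^T$, set
$$\mathsf H=\begin{pmatrix}0&D\\D^T&0\end{pmatrix},\qquad \Gamma=\operatorname{sgn}\mathsf H=\begin{pmatrix}0&U\\U^T&0\end{pmatrix},\qquad \Delta=\Gamma-\Gamma_0 .$$
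A subscript $0$ on a matrix refers to the clean chain. We write $A(t)=e^{-it\mathsf H}Ae^{it\mathsf H}$ and use the time average
$$\langle\varphi\rangle_T=\frac2\pi\int_0^\infty\frac{T\,\varphi(t)}{T^2+t^2}\,dt .$$

The following bounds hold for every choice of fields.

1. *Real time.*
$$\tfrac1{16}\operatorname{Tr}[\Delta(t)-\Delta]^2\le-\log|G(it)|^2,\qquad \big\langle-\log|G(it)|^2\big\rangle_T\le-\log G(T)^2 .\tag{1}$$

2. *Fast modes.* Let $Q=(1-e^{-\tau|\mathsf H|})^{1/2}$, $S=\frac14Q\Delta^2Q$ and $B=\frac14Q[\Delta,\Gamma]Q$. Then
$$-\log G(\tau)^2\le-\operatorname{Tr}\log(1-S)-\tfrac12\operatorname{Tr}\log(1+B^TB).\tag{2}$$

3. *Slow modes.* Let $\tilde D$ be the $(N+1)\times(N+1)$ matrix with unit diagonal and subdiagonal $-h_1,\dots,-h_N$. With $\Xi=\det(\tilde D^T\tilde D+\pi^2/\tau^2)$,
$$G(\tau)/F^2\le(\tau e^\tau)^4\,\Xi^6\prod_lh_l^{-4}.\tag{3}$$

4. *Counting.* If $\mathcal N(E)$ is the number of $\varepsilon_\alpha$ below $E>0$, then
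$$\log[G(\tau)/F^2]\le\tau E\,\mathcal N(E)+Ne^{-\tau E}.\tag{4}$$

### B. Derivation of the bounds

#### 1. Determinant formula

Two copies of the chain form complex fermions with one-particle Hamiltonian $\mathsf H$. The state $\psi_0\otimes\psi_0$ fills the range of $P=(1-\Gamma_0)/2$. Hence
$$G(z)^2=e^{2zE_0}\det(1-P+Pe^{-z\mathsf H}).$$
It follows that $|G(it)|^4=\det(1-M^\dagger M)$ with $M=(1-P)e^{-it\mathsf H}P$. Also,
$$8\operatorname{Tr}M^\dagger M=\operatorname{Tr}[\Gamma_0(t)-\Gamma_0]^2=\operatorname{Tr}[\Delta(t)-\Delta]^2 .$$
This gives the first part of (1). The second part is the Poisson–Jensen inequality for $G$, which is bounded and analytic in $\operatorname{Re}z\ge0$.

Inserting $e^{2zE_0}=\det e^{z\mathsf H(1-\Gamma)/2}$ and multiplying the matrices gives
$$G(\tau)^2=\det\big(1-\tfrac12\Delta\Gamma Q^2\big)=\det(1-S-B),$$
where we used $\{\Delta,\Gamma\}=\Delta^2$. Since $0\le\Delta^2\le4$,
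$$e^{-\tau|\mathsf H|}\le1-S\le1.\tag{5}$$
The matrix $B'=(1-S)^{-1/2}B(1-S)^{-1/2}$ is real and antisymmetric, and its singular values are at least those of $B$. Thus $\det(1-B')\ge\det(1+B^TB)^{1/2}$, which proves (2).

#### 2. Slow modes

The Trotter formula turns the chain into a classical ferromagnet in space and imaginary time. Besides the Griffiths and FKG inequalities, we use the inequality of Ding, Song and Sun [9, Cor. 1.3]. It says that in a finite Ising ferromagnet with arbitrary external fields, the covariance of two spins is at most their correlation in zero field.

*Reduction to an interface.* Let $\mathcal K(s,s')=\langle s|e^{-\tau(H-E_0)}|s'\rangle$ in the $Z$ basis. Denote the fully polarized configurations by $\pm$ and put $\zeta=\mathcal K(+,-)/\mathcal K(+,+)$. By FKG, all mixed differences of $\log\mathcal K$ in $s_i$ and $s'_j$ are nonnegative. With $\alpha(s)=\mathcal K(s,-)/\mathcal K(-,-)^{1/2}$, this gives
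$$\alpha(s)\alpha(s')\le\mathcal K(s,s')\le\zeta^{-2}\alpha(s)\alpha(s').$$
Both $\psi_0$ and $\phi$ have positive components, and $\mathcal K\phi=\phi$. Therefore
$$G(\tau)\le\zeta^{-2}\langle\psi_0|\alpha\rangle^2,\qquad F\ge\langle\psi_0|\alpha\rangle\langle\alpha|\phi\rangle,\qquad1\le\zeta^{-2}\langle\alpha|\phi\rangle^2 ,$$
so that $G(\tau)/F^2\le\zeta^{-4}$. Removing one bond changes each path weight by a factor between $e^{-\tau/2}$ and $e^{\tau/2}$. Hence $\zeta\ge e^{-\tau}\zeta_{\rm o}$, where $\zeta_{\rm o}$ refers to the open chain.

*Duality.* Write the eigenvalues of $X_l$ as $\mu_{l-1}\mu_l$. Since $|-\rangle=\prod X_l|+\rangle$, we have $\zeta_{\rm o}=\langle\mu_0\mu_N\rangle$ in the dual chain on the time interval $[0,\tau]$, with free boundary conditions. This chain has bonds $h_l$, unit transverse fields in the interior, and zero fields at its ends. By Griffiths' inequality, switching on unit fields at the ends lowers all correlations. For the resulting chain, whose matrix is $\tilde D$,
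$$\zeta_{\rm o}\ge\langle\mu_0(y)\mu_N(y')\rangle_{\rm free}\qquad(0<y,y'<\tau).$$

*Images.* Let $\mathcal C(y)=\langle\mu_0(y)\mu_N(0)\rangle$ for the same chain with periodic time of length $2\tau$. Given the spins at times $0$ and $\tau$, the two halves are independent and are mirror images in law. So $\mathcal C(y-y')-\mathcal C(y+y')$ is an average of covariances in the strip with boundary fields. By Ref. [9] it is at most $\zeta_{\rm o}$. Multiply by $\sin\omega y\,\sin\omega y'$, with $\omega=\pi/\tau$, and integrate over $[0,\tau]^2$. This gives
$$\zeta_{\rm o}\ge\frac{\pi^2}{8\tau}\hat{\mathcal C},\qquad\hat{\mathcal C}=\int_0^{2\tau}\mathcal C(y)\cos\omega y\,dy .$$

*Evaluation.* The end spins are $a_0$ and $ib_N\prod\kappa_\alpha$. Tracing over the modes of $\tilde D$ yields
$$\mathcal C(y)=\Big[\prod_\beta\tanh\tau\varepsilon_\beta\Big]\sum_\alpha u_\alpha(0)v_\alpha(N)\frac{\cosh(\tau-y)\varepsilon_\alpha}{\sinh\tau\varepsilon_\alpha}.$$
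The Fourier coefficient of the sum is $2\sum u_\alpha(0)v_\alpha(N)\varepsilon_\alpha/(\varepsilon_\alpha^2+\omega^2)$. This is twice a corner element of a tridiagonal resolvent, and it equals $2\,\Xi^{-1}\prod h_l$ by Cramer's rule. Finally, $\tanh\tau\varepsilon\ge\varepsilon/\sqrt{\varepsilon^2+\omega^2}$ and $\prod\varepsilon_\alpha=1$. Hence $\hat{\mathcal C}\ge2\,\Xi^{-3/2}\prod h_l$, and (3) follows.

#### 3. Counting

Both ground states have nonnegative components in the $Z$ basis and in the $X$ basis. Every Pauli string, and so every product of Majorana operators, therefore obeys
$$|\langle\psi_0|Z_IX_J|\phi\rangle|\le\langle\psi_0|X_J|\phi\rangle\le F .$$
Conjugate $|\phi\rangle\langle\phi|=\prod(1+\kappa_\alpha)/2$ by each of the $2N$ Majorana operators independently with probability $p$. On average this multiplies an even monomial of degree $k$ by $(1-2p)^k$. The result is $x^{\hat n}/(1+x)^N$, where $(1-x)/(1+x)=(1-2p)^2$. Consequently,
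$$\langle\psi_0|x^{\hat n}|\psi_0\rangle\le(1+x)^NF^2\qquad(0<x\le1).$$
For $x=e^{-\tau E}$ we have $e^{-\tau(H-E_0)}\le x^{\hat n-\mathcal N(E)}$ in the even sector. This proves (4).

### C. Discussion

Equation (3) bounds the effect of all imaginary times beyond $\tau$ by a one-particle determinant at the single frequency $\pi/\tau$. A perturbative analysis can thus be stopped where the disorder becomes strong. Equation (1) then transfers the information to real time.

## III. Quench to the random critical chain

### A. Model and setup

Let $h_l=e^{\eta_l}$ with $\eta_l=\sigma\xi_l$ and $0<\sigma\le1$. The $\xi_l$ are independent and identically distributed, with mean zero, variance one and $|\xi_l|\le\xi_{\max}$. This includes the uniform distribution of Ref. [2]. With $\mathbb E$ the disorder average, define
$$\bar\lambda(t)=-\tfrac1N\mathbb E\log|G(it)|^2,\qquad g(\tau)=-\tfrac1N\mathbb E\log G(\tau)^2,\qquad f=-\tfrac1N\mathbb E\log F .$$
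Thus $g(\tau)$ increases to $4f$. We write $\operatorname{tr}=N^{-1}\mathbb E\operatorname{Tr}$ and $\|A\|_p=(\operatorname{tr}|A|^p)^{1/p}$. These norms obey Hölder's inequality and are invariant under $A\mapsto A(t)$. Positive constants $c,C$ may change from line to line.

### B. Summary of results

**Result 1 (all times).** Let
$$\lambda_*(t)=\frac{\sigma^2}{2\pi^2}\log\min(1+t,\sigma^{-2}).$$
There is a constant $C$, depending only on $\xi_{\max}$, such that for $N\ge N_0(\sigma)$,
$$\sup_{T>0}\frac1T\int_0^T|\bar\lambda(t)-\lambda_*(t)|\,dt\le C\sigma^2,\qquad\Big|4f-\frac{\sigma^2}{\pi^2}\log\frac1\sigma\Big|\le C\sigma^2 .\tag{6}$$
Moreover, $4f-C\sigma^2\le\langle\bar\lambda\rangle_T\le4f$ for all $T\ge\sigma^{-2}$.

The coefficient of $\log t$ is half the one printed in Ref. [2]. It agrees with the double integral given there, because $\int_0^k(k+q)^{-2}dq=1/(2k)$.

**Result 2 (activated tail).** Fix the law of $\eta_l$. There are $c,C>0$ such that for all large $\tau$ and $N\ge N_0(\tau)$,
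$$\frac{c}{(\log\tau)^2(\log\log\tau)^4}\le4f-g(\tau)\le\frac{C\log\log\tau}{(\log\tau)^2}.\tag{7}$$

The exponent 2 is that of activated scaling. Combining (7) with (1) gives the real-time statement
$$\langle\bar\lambda\rangle_T\le4f-c\,(\log T)^{-2}(\log\log T)^{-4}.$$
Hence no bound $|\bar\lambda(t)-4f|\le Ct^{-a}$ with $a>0$ can hold uniformly in $N$. The relation $\lambda_\infty=4f$ of Ref. [2] is correct at leading order, but exponential saturation at exactly that value is impossible.

### C. Decomposition into energy scales

Let $R=(\mathsf H-i\omega)^{-1}$ and $V=\sum_l\eta_l\mathsf X_l$, where $\mathsf X_l=|a_l\rangle\langle b_l|+|b_l\rangle\langle a_l|$. The part of $R$ linear in $\eta$ is $R_1=-R_0VR_0$. The effective coupling at frequency $\omega$ is $\delta=\sigma/\sqrt\omega$. We claim that for $\omega\ge\sigma^2$, $N\ge\sigma^{-2}$ and $1<p<\infty$,
$$\|R-R_0\|_p+\|R_1\|_p\le C_p\,\delta\,\omega^{1/p-1},\qquad\|R-R_0-R_1\|_p\le C_p\,\delta^2\omega^{1/p-1}.\tag{8}$$

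For $\omega\ge1$ this follows from the resolvent identity. For $\omega\le1$ we remove the rough part of the disorder by an imaginary gauge transformation. Put
$$w_l=\sum_{j\ge0}(1+\omega)^{-j-1}\eta_{l-j},\qquad\text{so that}\quad\eta_l=w_l-w_{l-1}+\omega w_l .\tag{9}$$
By Hoeffding's inequality, $w_l$ is sub-Gaussian with variance parameter $C\delta^2$. Let $\mathcal E$ be diagonal, equal to $e^{w_{l-1}}$ on $a_l$ and to $e^{-w_l}$ on $b_l$. Then
$$\mathcal E(\mathsf H-i\omega)\mathcal E=\mathsf H_0-i\omega+\omega\Theta,\qquad\Theta=\sum_l\frac{e^{\omega w_l}-1}{\omega}\mathsf X_l-i(\mathcal E^2-1),$$
and therefore
$$R=\mathcal ER_0\mathcal E-\mathcal ER_0\Theta\mathcal E^{-1}\,\omega R .\tag{10}$$
The matrices $\mathcal E^{\pm1}-1$ and $\Theta$ consist of identically distributed $2\times2$ diagonal blocks. In every moment norm these blocks are $O(\delta)$, and they differ from their linear parts by $O(\delta^2)$.

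Let $M,M'$ be block-diagonal matrices with identically distributed blocks $M_l,M'_l$. The Araki–Lieb–Thirring inequality [10] gives $\|M|R_0|^{1/2}\|_{2p}^{2p}\le\operatorname{tr}(|M|^{2p}|R_0|^p)$. Translation invariance of $R_0$ and Hölder's inequality then yield
$$\|MR_0M'\|_p\le\big(\mathbb E\|M_l\|^{2p}\,\mathbb E\|M'_l\|^{2p}\big)^{1/2p}\|R_0\|_p .$$
The clean spectrum $\pm2\sin(k/2)$ gives $\|R_0\|_p\le C_p\omega^{1/p-1}$. Since $\omega R$ is a contraction, (10) now implies the first part of (8). For the second part, subtract the constant and linear terms from (10). What remains are terms with quadratic local factors, and the term $\omega R_0\Theta_1(R-R_0)$, with $\Theta_1$ the linear part of $\Theta$. The latter is bounded by $\omega\|R_0\Theta_1\|_{2p}\|R-R_0\|_{2p}$. This proves (8).

Now use $\Gamma=\frac2\pi\int_0^\infty\operatorname{Re}R\,d\omega$, where $\operatorname{Re}$ is the Hermitian part. The low frequencies satisfy
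$$\Big|\frac2\pi\int_0^\Lambda\operatorname{Re}R\,d\omega\Big|=\frac2\pi\arctan\frac{\Lambda}{|\mathsf H|}\le\Lambda|R(\Lambda)|,\tag{11}$$
and likewise for $R_0$. Taking $\Lambda=\sigma^2$ and integrating (8), we obtain
$$\Delta=\int_{\sigma^2}^1A_\omega\frac{d\omega}\omega+A_*+\Delta',\qquad A_\omega=\frac{2\omega}\pi\operatorname{Re}R_1 .$$
Here $A_*$ is the linear contribution from $\omega>1$, and
$$\|A_\omega\|_p\le C_p\sigma\omega^{1/p-1/2},\qquad\|A_*\|_p\le C\sigma,\qquad\|\Delta'\|_p\le C_p\sigma^{2/p}.\tag{12}$$
In particular, $\|\Delta\|_p^p\le C_p\sigma^2$ for every $p>2$.

### D. The Loschmidt rate at all times

#### 1. The quadratic term

By (1), $\bar\lambda(t)\ge q(t):=\frac18[\operatorname{tr}\Delta^2-\operatorname{tr}\Delta(t)\Delta]$. We show that
$$\sup_{T>0}\frac1T\int_0^T|q-\lambda_*|\,dt\le C\sigma^2.\tag{13}$$
For $t\le1$ we have $q\le\|[\mathsf H-\mathsf H_0,\Gamma_0]\|_2^2\le C\sigma^2$. It therefore suffices to treat windows $[T,2T]$ with $T\ge1$.

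Let $\gamma_{\omega\omega'}(t)=\operatorname{tr}A_\omega(t)A_{\omega'}$. Hölder's inequality with exponents $3$ and $3/2$, applied to (12), gives
$$|\gamma_{\omega\omega'}(t)|\le C\sigma^2\min(\omega/\omega',\omega'/\omega)^{1/6}.\tag{14}$$
It also bounds all terms containing $A_*$ or $\Delta'$ by $C\sigma^2$. Thus, uniformly in $t$,
$$8q(t)=\iint_{[\sigma^2,1]^2}[\gamma_{\omega\omega'}(0)-\gamma_{\omega\omega'}(t)]\frac{d\omega\,d\omega'}{\omega\omega'}+O(\sigma^2).\tag{15}$$

*Clean evolution.* In the eigenbasis of $\mathsf H_0$, the entries of $A_\omega$ are those of $V$ multiplied by
$$\varphi_\omega(E,E')=-\frac{2\omega}\pi\operatorname{Re}\frac1{(E-i\omega)(E'-i\omega)} .$$
The local spectral matrix of $\mathsf H_0$ is $(1+E\mathsf X_l/2)\rho(E)dE$, with $\rho=1/(\pi\sqrt{4-E^2})$. If $A^0_\omega(t)$ denotes evolution with $\mathsf H_0$, then
$$\operatorname{tr}A_\omega^0(t)A_{\omega'}=2\sigma^2\iint\varphi_\omega\varphi_{\omega'}\Big(1+\frac{EE'}4\Big)e^{-it(E-E')}\rho(E)\rho(E')\,dE\,dE'.\tag{16}$$
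At finite $N$ the integrals are Riemann sums. We use (16) only for $|t|\le2\sigma^{-2}$, where the sums converge uniformly, so $N_0$ does not depend on $T$.

For $\omega'=\omega$, (16) is $\sigma^2$ times a finite sum of products of two integrals of the form
$$\int\frac{\omega E^je^{\pm itE}\rho(E)\,dE}{(E\pm i\omega)(E\pm i\omega)},\qquad j=0,1 .$$
Each is $O((1+\omega|t|)^{-1/2})$, by partial integration away from the square-root band edges. Hence
$$|\operatorname{tr}A^0_\omega(t)A_\omega|\le C\sigma^2(1+\omega|t|)^{-1}.\tag{17}$$
Let $\chi$ project on $|\mathsf H_0|\le K\omega$, with $K\ge1$. The same representation gives $\|A_\omega-\chi A_\omega\chi\|_2\le C\sigma K^{-1/2}$. For $\omega|t|\le2$, choosing $K=(2/\omega|t|)^{2/3}$ yields
$$\|A^0_\omega(t)-A_\omega\|_2\le C\sigma(\omega|t|)^{1/3}.\tag{18}$$

*True evolution.* Put $\mathcal D=e^{-it\mathsf H}-e^{-it\mathsf H_0}$ and take the resolvents at frequency $K\omega$. Duhamel's formula gives $\|R\mathcal DR_0\|_4\le|t|\,\|R-R_0\|_4$. Furthermore,
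$$\mathcal DR_0^2=R\mathcal DR_0+e^{-it\mathsf H}(R_0-R)R_0+(R-R_0)e^{-it\mathsf H_0}R_0 .$$
By (8), $\|\mathcal D\chi\|_4\le CK^2\delta\,\omega^{1/4}$ for $|t|\le2K/\omega$, where still $\delta=\sigma/\sqrt\omega$. Since $\|A_\omega\|_4\le C\sigma\omega^{-1/4}$, the two evolutions of $A_\omega$ differ by at most $C\sigma(K^{-1/2}+K^2\delta)$. With $K=\delta^{-2/5}$,
$$\|A_\omega(t)-A^0_\omega(t)\|_2\le C\sigma\delta^{1/5}\qquad\text{for }|t|\le2\delta^{-2/5}/\omega.\tag{19}$$

*Frozen scales.* If $\omega<1/T$ and $t\in[T,2T]$, then (18) and (19) give
$$|\gamma_{\omega\omega'}(0)-\gamma_{\omega\omega'}(t)|\le C\sigma^2[(\omega T)^{1/3}+\delta^{1/5}].\tag{20}$$
The case $\omega'<1/T$ is symmetric.

*Dephased scales.* If $\omega\ge1/T$, we adapt the argument behind Wiener's lemma. Let $I$ be any time interval of length $\theta=\min(T,\delta^{-2/5}/\omega)$, and let $s(t)$ be the sign of the real function $\gamma_{\omega\omega'}(t)$. Apply the Cauchy–Schwarz inequality to $A_{\omega'}$ and $\int_Is(t)A_\omega(t)\,dt$:
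$$\frac1\theta\int_I|\gamma_{\omega\omega'}|\,dt\le C\sigma\Big[\frac1{\theta^2}\iint_{I^2}|\gamma_{\omega\omega}(t-t')|\,dt\,dt'\Big]^{1/2}\le C\sigma^2[(\omega T)^{-1/4}+\delta^{1/10}].\tag{21}$$
The last step uses (17) and (19). Only time differences enter, so (21) holds however late $I$ lies. By covering, it also holds for the mean over $[T,2T]$.

The geometric means of (20) and (21) with (14) have integrals $O(\sigma^2)$ over their respective regions in (15). Only $\gamma_{\omega\omega'}(0)$ on $[\Lambda,1]^2$ survives, where $\Lambda=\max(1/T,\sigma^2)$. From (16) and $\int\rho\,dE/(E\mp i\omega)=\pm i/\sqrt{4+\omega^2}$,
$$\frac{\gamma_{\omega\omega'}(0)}{\omega\omega'}=\frac{4\sigma^2}{\pi^2(\omega+\omega')^2}+O(\sigma^2).$$
The integral over $[\Lambda,1]^2$ is $(4\sigma^2/\pi^2)\log(1/\Lambda)+O(\sigma^2)$. This proves (13).

#### 2. Up to the crossover

We next show that
$$g(\tau)\le\langle q\rangle_\tau+C\sigma^2\qquad(\tau\le\sigma^{-2}).\tag{22}$$
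In the eigenbasis of $\mathsf H$,
$$\langle q\rangle_\tau=\frac1{8N}\mathbb E\sum_{\alpha,\beta}|\Delta_{\alpha\beta}|^2\big(1-e^{-\tau|E_\alpha-E_\beta|}\big),$$
which increases with $\tau$. The quadratic part of (2) is $\operatorname{tr}S-\frac12\operatorname{tr}B^TB$. Pairs of energies with opposite signs contribute to it exactly as they do to $\langle q\rangle_\tau$. For equal signs, $\Delta_{\alpha\beta}=\pm\frac12(\Delta^2)_{\alpha\beta}$, so these pairs contribute $O(\|\Delta\|_4^4)=O(\sigma^2)$. Also $\operatorname{tr}S^2+\|B\|_4^4\le C\sigma^2$.

It remains to treat eigenvalues $s$ of $S$ close to 1. We have
$$-\log(1-s)\le s+Cs^2+\log_+\frac1{100(1-s)} .$$
The last term contributes $\int_0^\infty n(x)\,dx$, where $n(x)$ is the mean number per site of eigenvalues with $1-s<e^{-x}/100$.

Let $v$ be a unit vector in the corresponding spectral subspace, and let $\chi_x$ project on $|\mathsf H|>x\sigma^2$. By (5) and $\tau\le\sigma^{-2}$, $\|(1-\chi_x)v\|\le0.1$. Since $\|\Delta Qv\|\ge2\sqrt{0.99}$, we get $\|\Delta\chi_xQv\|\ge1$. Thus $n(x)\le\|\Delta\chi_x\|_8^8$, which is at most $C\sigma^2$.

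For $x\ge1$, split the frequency integral for $\Delta$ at $\Lambda=\sigma^2\sqrt x$. Equations (8) and (11) give
$$\|\Delta\chi_x\|_8\le C\sigma\Lambda^{-3/8}+2\Lambda\|R(\Lambda)\chi_x\|_8\le C\sigma\Lambda^{-3/8}+C\Lambda\|R(x\sigma^2)\|_8 .$$
So $n(x)\le C\sigma^2(x^{-3/2}+x^{-3})$. This is integrable, and (22) follows.

#### 3. Beyond the crossover

Apply (3) at $\tau=\sigma^{-2}$, so that $\omega=\pi\sigma^2$. The determinant $\Xi$ is that of a tridiagonal matrix. It equals $y_N$ in the recursion
$$x_l=\omega y_{l-1}+h_l^2x_{l-1},\qquad y_l=y_{l-1}+\omega x_l,\qquad x_0=\omega,\quad y_0=1+\omega^2 .$$
With $w_l$ from (9), $\max(y_l,e^{-2w_l}x_l)$ grows in one step by at most the factor
$$e^{2\omega|w_l|}(1+\omega e^{2|w_l|})^2\le\exp(3\omega e^{2|w_l|}).$$
Hence $\mathbb E\log\Xi\le CN\sigma^2+C$. Since $\mathbb E\log h_l=0$, (3) gives $4f\le g(\sigma^{-2})+C\sigma^2$ for $N\ge\sigma^{-4}$. For every $T\ge\sigma^{-2}$, (1) and (22) now imply
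$$\langle q\rangle_T\le\langle\bar\lambda\rangle_T\le g(T)\le4f\le\langle q\rangle_{\sigma^{-2}}+C\sigma^2\le\langle q\rangle_T+C\sigma^2 .\tag{23}$$

Together with (22), this shows $\langle\bar\lambda-q\rangle_T\le C\sigma^2$ for all $T$. The function $\bar\lambda-q$ is nonnegative, so its mean over $[0,T]$ is at most $\pi\langle\bar\lambda-q\rangle_T$. Adding (13) proves the first part of (6).

The average $\langle\cdot\rangle_T$ is a mixture of uniform averages over windows $[0,T']$. So (13) also gives $\langle q\rangle_{\sigma^{-2}}=\lambda_*(\infty)+O(\sigma^2)$. The rest of Result 1 follows from (23).

### E. The activated tail

Constants may now depend on the law of $\eta_l$. Let $L=\log\tau$ be large, $\ell=\lceil L^2\rceil$, and $W_l=\sum_{m\le l}\eta_m$. On an open segment $J$,
$$(D_J^{-1})_{ji}=e^{W_{i-1}-W_j}\quad(i\le j),\tag{24}$$
and the other entries vanish.

#### 1. Upper bound

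Cut the chain whenever $W$ has moved by $L/4$ since the last cut, or the piece has reached length $\ell$. By Kolmogorov's inequality the mean length of a piece is at least $cL^2$. By Wald's identity the mean number of cuts is at most $CN/L^2$.

By (24), no piece has a singular value below $E=2\log L/\tau$. Each cut changes $D$ by rank one, so $\mathbb E\mathcal N(E)\le CN/L^2$. This is the familiar Dyson bound [11]. Inserting it in (4) gives the upper bound in (7).

#### 2. Excitations in good blocks

For the lower bound, let $\psi_\tau\propto e^{-\tau H}\psi_0$ be normalized. It has a BCS form over $\phi$, with
$$F^2/G(2\tau)=\langle\psi_\tau|\phi\rangle^2=\prod_j\cos^2\vartheta_j,\qquad\langle\hat n\rangle_{\psi_\tau}=2\sum_j\sin^2\vartheta_j .$$
Therefore
$$4f-g(2\tau)\ge N^{-1}\mathbb E\langle\hat n\rangle_{\psi_\tau}.\tag{25}$$
The idea is that two ferromagnetic clusters can be uncorrelated in $\phi$ while remaining correlated in $\psi_\tau$ through the initial state.

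Divide the ring into blocks of six consecutive intervals $I_1,\dots,I_6$, each of length $\ell$. Consider the event that $W$, measured from the start of the block, stays within $L/10$ of the piecewise linear path with increments
$$(7,-1,-3,-1,7,-3)\,L .$$
By Donsker's theorem it has probability at least $c$.

For $I=I_3$ or $I_6$, let $k$ minimize $W$ on $I$. Put $m_i=\max_{j\in I,\,j\ge i}W_j$ and $d_i=e^{W_i-m_i}$. Call a block *good* if the above event occurs and both intervals satisfy
$$\sum_{j\in I}e^{W_k-W_j}\le C,\qquad\sum_{i,j\in I}\frac{d_id_j}{\sqrt{1+|i-j|}}\le C\sqrt\ell\log\ell.\tag{26}$$

A centered walk of finite nonzero variance obeys $\mathbb P(\max_{r\le n}W_r\le x)\le C(1+x)/\sqrt{n+1}$ for $x\ge0$ [12]. Hence $\mathbb E\exp(-\frac12\max_{r\le n}W_r)\le C/\sqrt{n+1}$, and the same holds for $-W$. Applying this on both sides of $j$ bounds the mean of the first sum by a constant. Independence of the increments also gives, for $i\le j$,
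$$\mathbb E\,d_id_j\le C(1+j-i)^{-1/2}(1+\max I-j)^{-1/2},$$
which bounds the mean of the second sum by $C\sqrt\ell\log\ell$. By Markov's inequality, a block is good with probability at least $c$ once the constant in (26) is large.

Fix a good block and let $J=I_1\cup\dots\cup I_5$. Define unit vectors $x_i\propto e^{W_{i-1}}$ on $I_1\cup I_2$ and $y_j\propto e^{-W_j}$ on $I_4\cup I_5$. By (24), $D_J^{-1}$ is a multiple of $yx^T$ of norm at least $e^{4.8L}$, plus a remainder of norm at most $5\ell e^{4.2L}$. The lowest singular triple $(\varepsilon_1,u,v)$ of $D_J$ thus has $u=x+O(e^{-L/2})$ and $v=y+O(e^{-L/2})$.

The entries in the last row of $D_J^{-1}$ are at most $e^{0.2L}$, and at most $e^{-1.8L}$ on the support of $x$. So the last component of $v=\varepsilon_1D_J^{-1}u$ is at most $\varepsilon_1e^{-L/4}$. The same holds for the first component of $u$. On the whole ring this means
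$$\|(\mathsf H-\varepsilon_1)(u,v)\|\le2\varepsilon_1e^{-L/4}.$$
The negative-energy part of $(u,v)$ has norm at most $2e^{-L/4}$, and hence $\|Uy-x\|\le Ce^{-L/4}$.

Let $k\in I_3$ and $k'\in I_6$ be the two minimizers. The operator $Z_kZ_{k'}=\prod_{k\le l<k'}ib_la_{l+1}$ anticommutes with $ia(x)b(y)$, and both square to one. Their squared expectations therefore sum to at most one. For any orthonormal basis $y_j$, the operator $\hat n$ is the sum of the nonnegative terms $\frac12[1-ia(Uy_j)b(y_j)]$. The vectors $y$ of different blocks are orthogonal, so
$$\langle\hat n\rangle_{\psi_\tau}\ge\sum_{\rm good\ blocks}\Big[\tfrac14\langle Z_kZ_{k'}\rangle_{\psi_\tau}^2-Ce^{-L/4}\Big].\tag{27}$$

#### 3. Correlation inherited from the initial state

We show that $\langle Z_kZ_{k'}\rangle_{\psi_\tau}\ge c/\log^2\ell$ in a good block. In the random-cluster representation, this correlation is the probability that $(k,\tau)$ and $(k',\tau)$ are connected. The fields are random in the time strip $[0,2\tau]$ and clean outside it. By monotonicity in the boundary conditions, the measure dominates the product of three free measures. They live on $I_3\times[0,2\tau]$, on $I_6\times[0,2\tau]$, and on the clean region of negative times.

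*The clean region.* Call its measure $\mathbb P_0$, and let $|{\to}\rangle$ be the state with all $X_l=1$. The BCS form of $\psi_0$ gives, for boundary sites and $N\to\infty$,
$$\mathbb P_0(0\leftrightarrow r)=\frac{\langle{\to}|Z_0Z_r|\psi_0\rangle}{\langle{\to}|\psi_0\rangle}\longrightarrow\frac1\pi\int_0^\pi\tan\frac{\pi-p}4\,\sin(pr)\,dp\asymp\frac1r .\tag{28}$$

We also use Li's crossing theorem [13, Prop. 5.7]. In the critical quantum Ising model, the crossing probabilities of rectangles of fixed shape are bounded away from 0 and 1, uniformly in size and boundary conditions. As in Ref. [14], this has two standard consequences:

- Dual arcs screen. Conditioning on the configuration at a proportional distance raises the probability of an increasing event by at most a constant factor.
- Open arcs glue. Let $\varpi(r)$ be the probability that a boundary site connects to distance $r$, and $\varpi(r,r')$ the probability of crossing the half-annulus from $r$ to $r'$. Then $\mathbb P_0(0\leftrightarrow r)\asymp\varpi(r)^2$ and $\varpi(r)\varpi(r,r')\le C\varpi(r')$.

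By (28), a half-annulus is therefore crossed with probability at most $C\sqrt{r/r'}$, whatever the configuration outside it.

Suppose $i,i'\in I_3$ both connect to $I_6$. Then two disjoint half-boxes of radius $|i-i'|/3$ are crossed. If $2|i-i'|<\ell$, so is the half-annulus from $2|i-i'|$ to $\ell$. The same reasoning applies to $j,j'\in I_6$, which gives
$$\mathbb P_0(i\leftrightarrow j,\ i'\leftrightarrow j')\le\frac{C}{\ell\sqrt{(1+|i-i'|)(1+|j-j'|)}} .\tag{29}$$

*The random strips.* Let $I=I_3$; the interval $I_6$ is treated identically. Let $p_i$ be the probability that $(i,0)\leftrightarrow(k,\tau)$ in $I\times[0,2\tau]$.

Take $l\in I$ with $W_l-W_k\ge1.6L$. Then $l<k$, and we consider the open segment $[l,k]$. Its inverse matrix (24) differs from the rank-one matrix $e^{W_{i-1}-W_j}$ by entries of size at most $e^{0.2L}$. Hence
$$\varepsilon_1\le2e^{-1.5L},\qquad\varepsilon_2\ge e^{-0.2L}/\ell .$$
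Up to exponentially small errors, the lowest singular vectors are $u_i\propto e^{W_{i-1}}$ and $v_j\propto e^{-W_j}$. By (26), $v_k\ge c$.

Let $p_i'\le p_i$ be the connection probabilities in the free measure on this segment, and let $H'$ be its Hamiltonian. On the segment, $\langle{\to}|Z_i=\langle{\to}|a_i$, and $Z_k=ib_k$ on even states. With $\Omega\propto e^{-\tau H'}|{\to}\rangle$ normalized,
$$\sum_iu_ip_i'=\frac{\langle{\to}|a(u)\,e^{-\tau H'}ib_k\,e^{-\tau H'}|{\to}\rangle}{\langle{\to}|e^{-2\tau H'}|{\to}\rangle}=\langle\Omega|e^{-\tau\varepsilon_1\kappa_1}\,ia(u)b_k|\Omega\rangle=v_k+o(1).$$
The last step holds because $\tau\varepsilon_1\to0$ and $\Omega$ differs from the ground state of $H'$ by $O(2^{\ell/2}e^{-\tau\varepsilon_2})$. It follows that
$$\sum_{i\ge l}e^{W_i-W_l}p_i\ge c .$$

For each integer $n\in[1.6L,2.6L]$, apply this at the last site $l_n\in I$ with $W_{l_n}\ge W_k+n$. We have $W_{l_n}=W_k+n+O(1)$, and $W_{l_n}\ge m_i$ whenever $l_n\le i$. Thus $\sum_{n:\,l_n\le i}e^{W_i-W_{l_n}}\le Cd_i$, and summing over $n$ gives
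$$\sum_{i\in I}d_ip_i\ge c\sqrt\ell .\tag{30}$$

*Second moment.* In the product measure, define
$$\mathcal X=\sum_{i\in I_3,\,j\in I_6}d_id_j\,\mathbf 1\{(k,\tau)\leftrightarrow(i,0)\}\,\mathbf 1\{i\leftrightarrow j\}\,\mathbf 1\{(j,0)\leftrightarrow(k',\tau)\},$$
with each connection taken in its own region. By (28) and (30), the mean of $\mathcal X$ is at least $c$. Dropping the two strip indicators and using (29) and (26), its second moment is at most $C\log^2\ell$. The Cauchy–Schwarz inequality gives
$$\langle Z_kZ_{k'}\rangle_{\psi_\tau}\ge\mathbb P(\mathcal X>0)\ge c/\log^2\ell .$$

On average there are at least $cN/\ell$ good blocks. Equations (25) and (27) now yield $4f-g(2\tau)\ge c/(\ell\log^4\ell)$. This is the lower bound in (7).

## IV. Conclusion and Outlook

We have determined the Loschmidt rate for the quench from the clean to the random critical Ising chain at all times, with a time-averaged error $O(\sigma^2)$. The strongly coupled modes leave the leading logarithm unchanged. They do govern the final approach to the fidelity, which in imaginary time follows the activated law $(\log\tau)^{-2+o(1)}$.

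Several questions remain open. Result 1 does not exclude narrow peaks of $\bar\lambda(t)$, such as dynamical phase transitions, and it does not determine the $O(\sigma^2)$ term. In real time, Result 2 leaves two possibilities: either the averaged rate reaches $4f$ logarithmically slowly, or it stays below $4f$. The local autocorrelation function of Ref. [2] has not been treated here.
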